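\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Burchnall-Chaundy equation with linear recurrent data]{The Laurent phenomenon for the difference Burchnall-Chaundy equation with linear recurrent Cauchy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Veselov and Willox proved that the equation
$$Q_{n+1}(z+1)Q_{n-1}(z)-Q_{n+1}(z)Q_{n-1}(z+1)=Q_n(z)Q_n(z+1)$$
with $Q_{-1}=Q_0=1$ has polynomial solutions, which are Laurent in the values $Q_k(0)$. We find the range of this phenomenon when $Q_{-1},Q_0$ are arbitrary exponential polynomials. Up to a common factor, it takes place exactly when a finite trivial monodromy test is passed. If the bases of the exponentials generate a torsion-free group, we list all such data as Casorati determinants, and show that they are already singled out by the existence of one integer-valued solution. We also answer a question of Veselov and Willox by finding entire functions which interpolate the columns of their array.
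\end{abstract}

\maketitle

\section{Introduction}

Burchnall and Chaundy \cite{BCh} observed that the recurrence $P_{n+1}'P_{n-1}-P_{n+1}P_{n-1}'=P_n^2$, started from $P_{-1}=P_0=1$, never leaves the ring of polynomials, although each step requires integrating a rational function. Veselov and Willox \cite{VW} compared this with the Laurent phenomenon of Fomin and Zelevinsky \cite{FZ}. They introduced the \emph{difference Burchnall-Chaundy equation}
\begin{equation}\label{dBCh}
Q_{n+1}(z+1)Q_{n-1}(z)-Q_{n+1}(z)Q_{n-1}(z+1)=Q_n(z)Q_n(z+1),
\end{equation}
which at integer points is the bilinear discrete KdV equation
\begin{equation}\label{dKdV}
Q_{m+1,n+1}Q_{m,n-1}-Q_{m,n+1}Q_{m+1,n-1}=Q_{m,n}Q_{m+1,n}.
\end{equation}
Their main theorem concerns the Cauchy data $Q_{-1}=Q_0=1$. It says that
$$Q_n\in\mathbb Q[z;q_1^{\pm1},\dots,q_{n-2}^{\pm1},q_{n-1},q_n],\qquad q_k=Q_k(0),$$
with an explicit common denominator. They emphasised that the outcome should depend on the Cauchy problem, and asked how exceptional their case is.

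We allow $Q_{-1},Q_0$ to be any exponential polynomials $\sum p_\gamma(z)\gamma^z$ with finitely many zeros in $\mathbb N$, that is, any linear recurrent sequences by which one can eventually divide. We call such data \emph{admissible} if all $Q_n$ are again exponential polynomials, however the summation constants are chosen.

We prove that the data become admissible after multiplication by a common factor if and only if a certain second order difference operator has trivial monodromy. This amounts to the absence of poles in finitely many explicit products of $2\times2$ matrices. The Laurent property holds for all admissible data with $Q_{-1}(0)Q_0(0)\neq0$ (Theorem \ref{general}).

Our main result is an explicit answer for \emph{non-degenerate} data, for which the bases $\gamma$ generate a torsion-free group. Such data are admissible if and only if
\begin{equation}\label{answer}
Q_{-1}=g\,C(f_1,\dots,f_r),\qquad Q_0=g\,C(f_1,\dots,f_r,y).
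\end{equation}
Here $C$ is the Casorati determinant, $g,f_i,y$ are exponential polynomials, and for some constant $\kappa$ the operator $f(z)\mapsto f(z+2)-\kappa f(z+1)+f(z)$ sends $f_1,\dots,f_r,y$ into the span of $f_1,\dots,f_r$. Moreover, the existence of \emph{one} solution in ratios of exponential polynomials already forces (\ref{answer}), with $g$ such a ratio (Theorems \ref{one} and \ref{class}). Nothing is assumed about multiple or common zeros.

The analogy with integer sequences then becomes an equivalence. A solution of (\ref{dKdV}) with two linear recurrent rows has all its rows linear recurrent if and only if each row lies in a finitely generated ring (Theorem \ref{integral}). So every integer solution with non-degenerate Cauchy data is given by Casorati determinants. For example, the data $Q_{m,-1}=1$, $Q_{m,0}=m^2+1$ have no integer solution at all.

Veselov and Willox also asked for analytic functions interpolating the columns of the array with $Q_{m,-1}=Q_{m,0}=Q_{0,n}=1$, and for their analogues with general initial values. We give a determinantal formula for them (Theorem \ref{vertical}). In particular, the minimal linear recurrence of the $m$-th column has order $(m^3+5m+6)/6$.

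The closest earlier results we know concern rational functions. Duistermaat and Gr\"unbaum \cite{DG} showed that the monodromy-free Schr\"odinger operators with decaying rational potentials are those given by the Burchnall-Chaundy polynomials; see \cite{GM} for recent work in this direction. Krichever and Varchenko \cite{KV}, using the reproduction procedure of Mukhin and Varchenko (see \cite{MV}), studied the $N$-periodic version of (\ref{dBCh}) with $N>2$. They showed that a generic tuple of polynomials which can be reproduced in all directions descends from $(1,\dots,1)$, and characterised such tuples by one identity. For generic polynomial data our Corollaries \ref{poly} and \ref{coprime} are the $N=2$ counterparts of these statements. The borrowed techniques are indicated where they are used.

\section{Exponential polynomials and the Darboux chain}

Let $\cS$ be the ring of germs at $+\infty$ of complex sequences. We write $Tf(z)=f(z+1)$, $f^\pm=T^{\pm1}f$ and $\Delta=T-1$. An exponential polynomial is determined by its germ. Fix a finitely generated group $\Gamma\subset\C^*$ and let $\cE\subset\cS$ be the ring of exponential polynomials with bases in $\Gamma$.

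If $\Gamma$ is torsion-free with basis $\gamma_1,\dots,\gamma_s$, then $\cE=\C[z,x_1^{\pm1},\dots,x_s^{\pm1}]$, $x_i=\gamma_i^z$, is a unique factorisation domain. If the torsion of $\Gamma$ has order $N$, then $\cE$ is a product of $N$ such rings, one for each residue of $z$ modulo $N$. The non-zero-divisors of $\cE$ will be called \emph{regular}. By the Skolem-Mahler-Lech theorem (the zero set of a linear recurrent sequence is a finite union of points and arithmetic progressions, see \cite{EPSW}), they are the elements with finitely many zeros. Hence the total ring of fractions $\cK$ of $\cE$ is a subring of $\cS$.

By a \emph{prime} $p$ we mean a prime ideal of height one. It has a regular generator $\pi$, and its local ring $\cO_p$ is a discrete valuation ring. An element of $\cK$ lies in $\cE$ if and only if it is integral at all primes. Power series in $\lambda$ and matrices are called integral at $p$ if all their coefficients are.

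\begin{lemma}\label{basic}
(a) For $0\neq D\in\cE$ and any $h_0$, the shifts $T^hD$, $h\ge h_0$, generate the unit ideal. Every prime has an infinite $T$-orbit.

(b) $\Delta\cE=\cE$.

(c) Let $f$ be an exponential polynomial with arbitrary bases. If $\Delta(f/D)\in\cK$ for a regular $D\in\cE$, in particular if $f\in\cK$, then $f\in\cE$. If $f^+=wf$ with invertible $w\in\cK$, then $\nu^zf\in\cE$ for some $\nu\in\C^*$.
\end{lemma}

\begin{proof}
The shifts span a finite-dimensional $T$-invariant space, which contains an eigenvector $\gamma^z$, and this is a unit. The product of the primes of a finite orbit would be a non-zero proper invariant ideal. This proves (a), and (b) is standard. For (c), decompose $f$ according to the cosets of $\Gamma$ in $\C^*$. In the first case every component outside $\cE$ satisfies $\Delta(f/D)=0$, so it is a constant multiple of $D$ and vanishes. In the second case all components lie in one line, so at most one is non-zero.
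\end{proof}

Thus for a fixed prime $p$ and an invertible $f\in\cK$, the shift $T^mf$ is a unit at $p$ for all but finitely many $m$.

From now on $Q_{-1},Q_0\in\cE$ are regular, and a \emph{solution} of (\ref{dBCh}) is a sequence of invertible germs. The equation reads
$$\Delta(Q_{n+1}/Q_{n-1})=Q_nQ_n^+/(Q_{n-1}Q_{n-1}^+).$$
It determines $Q_{n+1}$ up to adding $cQ_{n-1}$, and all but countably many $c$ give an invertible germ. The data are \emph{admissible} if all solutions lie in $\cE$. By Lemma \ref{basic}(c), nothing would be gained by allowing new bases. Multiplication of all $Q_n$ by a common factor preserves the equation.

For $\theta_n=Q_n/Q_{n-1}$ and $v_n=\theta_n^+/\theta_n$ the equation takes the equivalent forms
\begin{equation}\label{chain}
\Delta(\theta_n\theta_{n+1})=\theta_n\theta_n^+,\qquad
v_{n+1}-\frac1{v_n}=\frac{\theta_n}{\theta_{n+1}},\qquad
v_n-\frac1{v_{n+1}}=\frac{\theta_n^+}{\theta_{n+1}^+}.
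\end{equation}
The last two show that the operators $L_n=(T-v_n^{-1})(T-v_n)=T^2+u_nT+1$ form a Darboux chain:
$$L_{n+1}=(T-v_n)(T-v_n^{-1}),\qquad u_n=-v_n^+-\frac1{v_n},\qquad u_{n+1}=-v_n-\frac1{v_n^+}.$$
We omit the index $0$, so that
\begin{equation}\label{L}
\theta=Q_0/Q_{-1},\qquad L=T^2+uT+1,\qquad u=-(\theta^{++}+\theta)/\theta^+.
\end{equation}
An \emph{eigenfunction} of $L$ is a formal series $\phi=\sum_{j\ge0}\phi_j\lambda^j$ with $L\phi=\lambda\phi$. Equivalently, the column $\Phi=(\phi,\phi^+)^t$ satisfies
$$\Phi^+=X\Phi,\qquad X=\begin{pmatrix}0&1\\ \lambda-1&-u\end{pmatrix},\qquad \det X=1-\lambda.$$

Let $C(f_1,\dots,f_r)=\det(T^{i-1}f_j)$, the empty determinant being $1$. If a monic operator $W$ of order $r$ annihilates $f_1,\dots,f_r$, then row operations give
\begin{equation}\label{reduce}
C(f_1,\dots,f_r,g_1,\dots,g_n)=C(f_1,\dots,f_r)\,C(Wg_1,\dots,Wg_n).
\end{equation}
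The next lemma is the argument of \cite{AM,VW} with $L$ in place of $\Delta^2$.

\begin{lemma}\label{crum}
Let $\phi$ be an eigenfunction with $\phi_0=\theta$, whose coefficients are germs, possibly depending polynomially on parameters. Put $C_n=C(\phi_0,\dots,\phi_{n-1})$ and $\chi_0=\theta\,\Delta^{-1}(1/\theta\theta^+)\in\cS$. Then for $n\ge1$
$$C(\phi_0,\dots,\phi_{n-1},\chi_0)=(-1)^{n-1}C_{n-1},\qquad C_{n+1}^+C_{n-1}-C_{n+1}C_{n-1}^+=C_nC_n^+ ,$$
so $Q_n=Q_{-1}C_{n+1}$ satisfy (\ref{dBCh}). Moreover, $C_n$ is a polynomial with integer coefficients in the $\phi_j$ and $\phi_j^+$.
\end{lemma}

\begin{proof}
We have $L\chi_0=0$ and $C(\theta,\chi_0)=1$, so the first formula is (\ref{reduce}) with $W=L$. The second follows from it and from the Jacobi identity
$$C\big(C(F,a),C(F,b)\big)=C(F)^+\,C(F,a,b)$$
with $F=(\phi_0,\dots,\phi_{n-1})$, $a=\phi_n$, $b=\chi_0$. For the last claim, replace the rows $1,T,T^2,T^3,\dots$ of the determinant by $1,T,L,TL,\dots$, which is a unitriangular transformation.
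\end{proof}

\section{Confinement, summation and integrality}

For a square matrix $Y$ over $\cK[\lambda]$ and $a\le b$ put
$$Y_{a,b}=(T^{b-1}Y)\cdots(T^{a+1}Y)(T^aY).$$
We say that $Y$ is \emph{confined} at $p$ if $Y_{a,b}$ is integral at $p$ whenever $-a$ and $b$ are large enough. This depends only on the orbit of $p$. An element $r\in\cK$ is confined if $\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)$ is, that is, if the long sums $\sum_{m=a}^{b-1}T^mr$ are integral. For rational functions this is the vanishing of discrete residues, cf.\ \cite{CS}.

In the next two lemmas $R$ is either $\cE$ or its localisation $\cE'=\C(z)\cE$.

\begin{lemma}\label{bounded}
If $Y$ is confined at all primes of $R$, then there is a regular $D\in\cE$ such that $D\,(T^hD)\,Y_{0,h}$ has entries in $R[\lambda]$ for all $h\ge0$.
\end{lemma}

\begin{proof}
Only finitely many orbits contain poles of $Y$. Take $p=(\pi)$ in one of them. Choose $M$ so that $Y_{-M,M}$ is integral at $p$, as well as $T^mY$ for $m<-M$ and $m\ge M$. Then $Y_{a,b}$ is integral at $p$ unless $|a|<M$ or $|b|<M$, and its pole order is bounded by some $e$ independent of $a,b$. The pole order of $Y_{0,h}$ at $T^{-a}p$ equals that of $Y_{a,a+h}$ at $p$. So we can take for $D$ the product of $\prod_{|a|<M}(T^{-a}\pi)^e$ over these orbits.
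\end{proof}

\begin{lemma}\label{sum}
Let $r\in\cK$ and $S_h=\sum_{m=0}^{h-1}T^mr$. If $D\in\cE$ is regular and $D\,(T^hD)\,S_h\in R$ for all $h\ge0$, then $r-\Delta f\in R$ for some $f\in D^{-1}R$. In particular, an element confined at all primes of $R$ lies in $\Delta\cK+R$, which for $R=\cE$ equals $\Delta\cK$.
\end{lemma}

\begin{proof}
Write $1=\sum_{h\ge0} a_hT^hD$ as a finite sum with $a_h\in\cE$, and put $f=-\sum a_h(T^hD)S_h$. Then $Df\in R$, and for large $l$
$$f+S_l=\sum a_h\,T^h(D\,S_{l-h})\in(T^lD)^{-1}R.$$
Therefore $\Delta f-r=T(f+S_l)-(f+S_{l+1})$ belongs to $(T^{l+1}D)^{-1}R$ for all large $l$. By Lemma \ref{basic}(a) it belongs to $R$. The last claim follows from Lemmas \ref{bounded} and \ref{basic}(b).
\end{proof}

We will use the Hadamard quotient theorem of Pourchet and van der Poorten \cite{vdP,EPSW}: if the ratio of two complex linear recurrent sequences is defined and lies in a fixed finitely generated ring for all large indices, then its germ is linear recurrent. Finitely generated always means over $\Z$.

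\begin{thm}\label{integral}
Let the numbers $Q_{m,n}$, $m\ge0$, $n\ge-1$, satisfy (\ref{dKdV}), and let the rows $n=-1,0$ be given by regular elements of $\cE$. If $\Gamma$ has torsion, assume also that every row has finitely many zeros. Then every row lies in some finitely generated ring if and only if the germ of every row lies in $\cE$.
\end{thm}

\begin{proof}
The ``if'' part is clear. Conversely, suppose that the germs $Q_{n-1},Q_n$ are regular elements of $\cE$. Take $r=\Delta(Q_{n+1}/Q_{n-1})\in\cK$ and $D=Q_{n-1}$. Then
$$D\,(T^hD)\,S_h=Q_{n-1}\,T^hQ_{n+1}-Q_{n+1}\,T^hQ_{n-1}$$
is an element of $\cK$ with values in a finitely generated ring. By the quotient theorem and Lemma \ref{basic}(c) it lies in $\cE$. By Lemmas \ref{sum} and \ref{basic}(b), $Q_{n+1}/D\in D^{-1}\cE$, so $Q_{n+1}\in\cE$. It is non-zero by (\ref{dBCh}), which for torsion-free $\Gamma$ means that it is regular. In the other case it is regular by assumption.
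\end{proof}

\section{Trivial monodromy and the Laurent property}

We say that $L$ has \emph{trivial monodromy} if $X$ is confined at all primes.

Given $p$, fix $M\ge1$ such that $T^m\theta$ is a unit at $p$ for $|m|\ge M-1$. Then
\begin{equation}\label{outer}
T^mX\in GL_2(\cO_p[[\lambda]])\qquad\text{for } m<-M \text{ and for } m\ge M.
\end{equation}
So confinement at $p$ is the integrality of the single matrix $X_{-M,M}$. It has to be checked only for the primes dividing $Q_{-1}Q_0$, and thus trivial monodromy is a finite condition.

\begin{lemma}\label{eigen}
Let $\phi\in\cK[[\lambda]]$ be an eigenfunction.

(a) $T^m\Phi$ is integral at $p$ for $|m|\ge M$. There is a regular $D$ with $D\phi\in\cE[[\lambda]]$.

(b) If $C(\phi,\chi)\ne0$ for another eigenfunction $\chi\in\cK[[\lambda]]$, then $L$ has trivial monodromy.

(c) If $\phi_0=\theta$ and $X$ is confined at $p$, then so are all coefficients of the series $H=(1-\lambda)^z/(\phi\phi^+)$. For the constant term $1/(\theta\theta^+)$ this is true without assuming that $\phi$ exists.
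\end{lemma}

\begin{proof}
(a) Modulo any power of $\lambda$ the vector $T^m\Phi$ is integral for large $|m|$, hence for $|m|\ge M$ by (\ref{outer}). For $|m|<M$ the coefficients of $T^m\Phi=X_{-M,m}T^{-M}\Phi$ have poles of bounded order. There are no poles at all on an orbit which avoids the divisors of $Q_{-1}Q_0$. This gives $D$.

(b) Since $\det X=1-\lambda$, we have $C(\phi,\chi)=c(\lambda)(1-\lambda)^z$ with $0\ne c\in\C[[\lambda]]$. The matrix $\Psi$ with columns $(\phi,\phi^+)^t$, $(\chi,\chi^+)^t$ satisfies $X_{-M,M}\,T^{-M}\Psi=T^M\Psi$. By (a) and Cramer's rule $c(\lambda)X_{-M,M}$ is integral, and hence so is $X_{-M,M}$.

(c) Variation of constants gives
$$(X_{a,b})_{12}=(1-\lambda)^{-z-a}\,(T^a\phi)(T^b\phi)\sum_{m=a}^{b-1}T^mH.$$
For $a\le-M$, $b\ge M$ the factor before the sum is a unit of $\cO_p[[\lambda]]$. At $\lambda=0$ the formula uses only $L\theta=0$.
\end{proof}

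\begin{lemma}\label{riccati}
Every solution of (\ref{dBCh}) in $\cK$ gives an eigenfunction $\phi\in\cK[[\lambda]]$ with $\phi_0=\theta$. Different solutions give different ratios $\phi^+/\phi$.
\end{lemma}

\begin{proof}
By (\ref{chain}) the elements $v_{n+1}-1/v_n$ are invertible, so the continued fractions
$$s_n=v_n+\frac{\lambda}{\beta_n},\qquad \beta_n=s_{n+1}-\frac1{v_n}$$
converge in $\cK[[\lambda]]$. The series $s=s_0$ determines all $v_n$, and hence all $\theta_n$. For $E_n=s_ns_n^++u_ns_n+1-\lambda$, substitution of the formulae for $u_n,u_{n+1}$ gives $\beta_n\beta_n^+E_n=-\lambda E_{n+1}$. Thus $E_0$ is divisible by every power of $\lambda$, and
\begin{equation}\label{ric}
s^++u=(\lambda-1)/s.
\end{equation}
It remains to solve $\phi^+=s\phi$.

Fix $p$. For $|m|\ge M$ the constant term of $T^ms$ is a unit at $p$. Modulo any power of $\lambda$ the series $T^ms$ is integral for large $|m|$, and (\ref{ric}) propagates this inwards. So $T^ms$ is a unit of $\cO_p[[\lambda]]$ for $|m|\ge M$. For $a\le-M$, $b\ge M$ we have
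$$X_{a,b}\binom{1}{T^as}=c\binom{1}{T^bs},\qquad c=\prod_{m=a}^{b-1}T^ms .$$
The entries of $X_{a,b}$ and of its inverse lie in $\cO_p[[\lambda]][1/\pi]$, and hence so do $c$ and $1/c$. Since $\pi$ is a prime element of $\cO_p[[\lambda]]$, the series $c$ is a unit of $\cO_p[[\lambda]]$ times a power of $\pi$. Its constant term $T^b\theta/T^a\theta$ is a unit, so this power is trivial.

Therefore all coefficients of $\log(s/v)$ are confined at all primes. By Lemma \ref{sum}, $\log(s/v)=\Delta f$ with $f\in\lambda\cK[[\lambda]]$. We put $\phi=\theta e^f$.
\end{proof}

\begin{thm}\label{general}
For any $\Gamma$ and any regular $Q_{-1},Q_0\in\cE$ the following are equivalent:
\begin{itemize}
\item[(i)] the data $gQ_{-1},gQ_0$ are admissible for some regular $g\in\cE$;
\item[(ii)] equation (\ref{dBCh}) has two different solutions in $\cK$;
\item[(iii)] the operator (\ref{L}) has trivial monodromy.
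\end{itemize}
If $Q_{-1},Q_0$ are admissible and $Q_{-1}(0)Q_0(0)\ne0$, then the general solution can be parametrised by $q_k=Q_k(0)$, and
\begin{equation}\label{laurent}
Q_n\in\cE[q_1^{\pm1},\dots,q_{n-2}^{\pm1},q_{n-1},q_n].
\end{equation}
\end{thm}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemmas \ref{riccati} and \ref{eigen}(b).

Assume (iii). By Lemmas \ref{eigen}(c) and \ref{sum} we have $\chi_0\in\cK$. The Casorati matrix $\Psi$ of $\theta,\chi_0$ solves $\Psi^+=X\Psi$ modulo $\lambda$. Suppose that $\Psi\in GL_2(\cK[[\lambda]])$ satisfies
$$(\Psi^+)^{-1}X\Psi\equiv1+\lambda^jB\pmod{\lambda^{j+1}},\qquad j\ge1.$$
Then $(T^b\Psi)^{-1}X_{a,b}\,T^a\Psi\equiv1+\lambda^j\sum_{m=a}^{b-1}T^mB$. So the entries of $B$ are confined at all primes, and $B=\Delta F$ over $\cK$. Replacing $\Psi$ by $\Psi(1+\lambda^jF)$ removes $B$. In the limit we get eigenfunctions $\phi,\chi\in\cK[[\lambda]]$ with constant terms $\theta,\chi_0$.

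Apply Lemma \ref{crum} to $\phi+(t_1\lambda+t_2\lambda^2+\cdots)\chi$. The resulting $Q_n=Q_{-1}C_{n+1}$ lie in $\cK[t_1,\dots,t_n]$ and satisfy
\begin{equation}\label{slope}
\partial Q_n/\partial t_n=(-1)^{n-1}Q_{n-2}.
\end{equation}
Hence every solution is obtained by a choice of the $t_j$. Let $D$ be a common denominator of $\phi$ and $\chi$. By the last claim of Lemma \ref{crum}, the $C_n$ have poles only at the divisors of $DD^+$. By the definition of $C_n$, the pole order at such a prime is at most $\sum_{m\ge0}\ord_pT^mD$, which is finite. So all $Q_n$ have a common denominator $g$, and (i) follows.

If the data are admissible, then $Q_n\in\cE$ for a Zariski dense set of parameters, so $Q_n\in\cE[t_1,\dots,t_n]$. Evaluating at $z=0$ and using (\ref{slope}) we get
$$q_n=(-1)^{n-1}q_{n-2}t_n+\psi_n(t_1,\dots,t_{n-1})$$
with polynomial $\psi_n$. As in \cite{VW}, solving successively for the $t_n$ gives (\ref{laurent}).
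\end{proof}

\section{Non-degenerate data: one solution is enough}

In this section and the next one $\Gamma$ is torsion-free, so $\cK$ is a field. We are going to replace ``two solutions'' by ``one solution'' in Theorem \ref{general}.

We start with the rational case, where we use a descent at infinity modelled on \cite{DG}. Call a solution \emph{standard} if its Cauchy data are $1,1$. By \cite{VW} all standard solutions are polynomial.

\begin{lemma}\label{rational}
Suppose that $L=T^2+uT+1$ has an eigenfunction $\phi\in\C(z)[[\lambda]]$ with $\phi_0\ne0$. Then $L$ is one of the operators $L_n$, $n\ge1$, of a standard solution. In particular, it has trivial monodromy.
\end{lemma}

\begin{proof}
We work in $\cF=\C((1/z))$. Consider all operators $T^2+uT+1$ over $\cF$ whose generalised kernel in $\cF$ is infinite-dimensional. Our $L$ is one of them. Such an operator annihilates some $f\ne0$, and formula (\ref{L}) for $u$ shows that it has the form
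$$\Delta^2-\varepsilon T,\qquad\varepsilon=\ell(\ell+1)z^{-2}+O(z^{-3}),\qquad\ell\in\Z_{\ge0},$$
where $\deg f$ is $-\ell$ or $\ell+1$. The kernel always contains an element $\vartheta$ of degree $-\ell$: in the second case take $f\,\Delta^{-1}(1/ff^+)$ with the decaying sum.

Let $\ell\ge1$ and $v=\vartheta^+/\vartheta$. The Darboux transform $(T-v)(T-v^{-1})$ annihilates $1/\vartheta$, so its parameter is $\ell-1$. Its generalised kernel is again infinite-dimensional, since it contains the image of the old one under $T-v$. After $\ell$ steps we arrive at an operator with $\varepsilon=O(z^{-3})$.

We claim that now $\varepsilon=0$. Suppose that $\varepsilon=cz^{-j}+\cdots$ with $c\ne0$, $j\ge3$. There are arbitrarily long chains
$$\Delta^2f_i=f_{i-1}+\varepsilon f_i^+,\qquad f_{-1}=0,\quad f_0\ne0.$$
Comparing leading terms we find that, after scaling, $f_i=z^{d_i}/d_i!+\cdots$, where $d_i=d_0+2i$ and $d_0\in\{0,1\}$. Put $e_i=d_i-j$, and let $N_i$ be the part of $f_i$ with negative powers of $z$. As long as $e_i\le-1$, which is true for $i=0$, we have
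$$\Delta^2N_i=N_{i-1}+\varepsilon f_i^+ .$$
Suppose that the right-hand side begins with a positive multiple of $cz^{e_i}$, as it does for $i=0$. The left-hand side has degree at most $-3$. Hence $e_i\le-3$, and $N_i$ begins with a positive multiple of $cz^{e_i+2}$. It follows that $e_{i+1}\le-1$ and that the same supposition holds for $i+1$. So $e_i\le-3$ along the whole chain, which is impossible for a long chain. This proves the claim.

Thus we have operators $L^{(0)}=\Delta^2,L^{(1)},\dots,L^{(\ell)}=L$ and elements $\theta_0=1,\theta_1,\dots,\theta_\ell$ of $\cF$ with $\deg\theta_i=i$, such that $L^{(i)}$ annihilates $1/\theta_i$ and, for $i<\ell$, also $\theta_{i+1}$. The Casoratians $C(1/\theta_i,\theta_{i+1})$ are non-zero constants. We rescale the $\theta_i$ to make them equal to $1$, which is (\ref{chain}). Since $\ker\Delta=\C$ in $\cF$, these $\theta_i$ come from a standard solution, and $L=L_{\ell+1}$. All continuations of this solution are rational, so the monodromy is trivial by Theorem \ref{general}.
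\end{proof}

The kernel of $L_n$ is spanned by $1/\theta_{n-1}$ and $\theta_n$, and adding a multiple of the first to the second only changes a summation constant. Together with Lemma \ref{riccati} and Theorem \ref{general} this gives

\begin{corollary}\label{poly}
For non-zero polynomials $Q_{-1},Q_0$, equation (\ref{dBCh}) has a solution in rational functions if and only if $Q_0/Q_{-1}$ or its inverse is a constant multiple of the ratio of two consecutive members of a standard solution.
\end{corollary}

The quadratic polynomials among these ratios are the multiples of $(z+c)^2-1$. With Theorem \ref{integral} this explains the example $Q_{m,0}=m^2+1$ in the Introduction.

Now fix an injective homomorphism $\omega:\Gamma\to\mathbb R$. Every $f\in\cK$ expands as a series $\sum_\gamma[f]_\gamma\gamma^z$ with $[f]_\gamma\in\C(z)$, in which only finitely many terms have $\omega(\gamma)$ above any given bound. The term with the largest $\omega(\gamma)$ is the \emph{top term} of $f$. The top term for $-\omega$ is the \emph{bottom term}. If their bases are $\gamma_+$ and $\gamma_-$, we call $\omega(\gamma_+)-\omega(\gamma_-)$ the \emph{width} of $f$. Width is additive under multiplication and invariant under $T$. On $\cE\setminus\{0\}$ it is non-negative, and vanishes only on the sets $\gamma^z\C[z]$.

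\begin{thm}\label{one}
If $\Gamma$ is torsion-free and (\ref{dBCh}) has one solution in $\cK$, then $L$ has trivial monodromy. In particular, all solutions lie in $\cK$.
\end{thm}

\begin{proof}
Take $\phi$ from Lemma \ref{riccati} and $D$ from Lemma \ref{eigen}(a). By Lemma \ref{crum} the $C_n$ are non-zero, and the ratios $\theta_n=C_{n+1}/C_n$ satisfy (\ref{chain}). Consider
$$G_n=C(D\phi_0,\dots,D\phi_{n-1})=\prod_{i=0}^{n-1}\theta_i\,T^iD\in\cE\setminus\{0\}.$$
Suppose that $X$ is not confined at $p=(\pi)$.

We first show that $G_n$ is divisible by a product of $n^2/4-O(n)$ shifts of $\pi$, counted with multiplicities. The adjugate of $X_{-M,M}$ has a pole at $p$, but it maps the integral vector $T^M\Phi$ to an integral vector. Its leading polar part gives a non-trivial linear relation between the reductions of $T^M\phi$ and $T^{M+1}\phi$, with coefficients in $\mathbf k[\lambda]$, where $\mathbf k=\cO_p/(\pi)$. The three-term recurrence then shows that, modulo $\pi$,
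$$T^m\phi=f\,P_m,\qquad P_m\in\mathbf k[\lambda],\qquad\deg P_m\le m/2+c\qquad(m\ge M),$$
with $f\in\mathbf k((\lambda))$ and $c$ independent of $m$. So the reduction of the integral matrix $(T^{m+i}\phi_j)_{0\le i,j<n}$ has rank at most $(m+n)/2+c+1$. Therefore
$$\ord_pT^mC_n\ge(n-m)/2-c-1 .$$
Summing over $M\le m\le n$ proves the divisibility.

Next we estimate $G_n$ from above. Let $r_n(z)\mu_n^z$ be the top term of $\theta_n$. If the top term of $\theta_n\theta_{n+1}$ is constant, then $\mu_{n+1}=\mu_n^{-1}$ and $\deg r_{n+1}=-\deg r_n$. Otherwise $\Delta$ sends it to the top term of $\theta_n\theta_n^+$. Then $\mu_{n+1}=\mu_n$, and also $\deg r_{n+1}=\deg r_n$ unless $\mu_n^2=1$, that is, unless $\mu_n=1$. The same holds for the bottom terms.

In particular, $G_n$ has width $O(n)$. Hence $\pi$ has width zero, and we may assume $\pi\in\C[z]$. If $\mu_0\ne1$, the coefficient of the top term of $G_n$ would have degree $O(n)$, contradicting the divisibility. The bottom term is treated in the same way. We conclude that $X$ is confined at all primes of $\cE'=\C(z)\cE$, and that both the top and the bottom term of $\theta$ have base $1$.

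On series involving only $\omega(\gamma)\le0$ the map $f\mapsto\bar f=[f]_1$ is a ring homomorphism commuting with $T$. The elements $\theta^{\pm1}$ and $u$ are such series, and $\bar u=-2+O(1/z)$. By induction so are all $\phi_j$: a top term $r\gamma^z$ with $\omega(\gamma)>0$ would give $[\phi_{j-1}]_\gamma=[L\phi_j]_\gamma\sim(\gamma-1)^2r\neq0$. Thus $\bar\phi$ is an eigenfunction of $T^2+\bar uT+1$, and this operator has trivial monodromy by Lemma \ref{rational}.

Let $H_j$ be a coefficient of $H=(1-\lambda)^z/(\phi\phi^+)$. Then $[H_j]_\gamma=0$ for $\omega(\gamma)>0$, and $\bar H_j\in\Delta\C(z)$ by Lemmas \ref{eigen}(c) and \ref{sum} applied to $\bar\phi$. The same lemmas, applied to $\phi$ with $R=\cE'$, give
$$H_j=\Delta f+\sum_\gamma r_\gamma\gamma^z,\qquad f\in\cK,\quad r_\gamma\in\C(z),$$
with a finite sum. Comparing coefficients, we see that $r_\gamma\gamma^z\in\Delta\cK$ whenever $\omega(\gamma)\ge0$. The expansion with respect to $-\omega$ gives the same for the remaining $\gamma$. So $H_j\in\Delta\cK$ for all $j$.

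Hence $\chi=\phi\,\Delta^{-1}H$ is an eigenfunction in $\cK[[\lambda]]$ with $C(\phi,\chi)=(1-\lambda)^z$. By Lemma \ref{eigen}(b) the matrix $X$ is confined at $p$, a contradiction.
\end{proof}

\section{Classification by Casorati determinants}

Let $\Lambda=T^2-\kappa T+1$, $\kappa\in\C$. Let $f_1,\dots,f_r,y$ be exponential polynomials with arbitrary bases, such that all $\Lambda f_i$ and $\Lambda y$ belong to $V=\langle f_1,\dots,f_r\rangle$. We allow $r=0$. If for some $\nu\in\C^*$
$$\tau_{-1}=\nu^zC(f_1,\dots,f_r),\qquad\tau_0=\nu^zC(f_1,\dots,f_r,y)$$
are non-zero elements of $\cE$, we call them a \emph{Casorati pair}. Such pairs are easy to list: $V$ is spanned by finitely many Jordan chains of $\Lambda$.

The monic operator $Wf=C(f_1,\dots,f_r,f)/C(f_1,\dots,f_r)$ has kernel $V$ in $\cS$, and its lowest coefficient is $w_0=(-1)^r\tau_{-1}^+/(\nu\tau_{-1})$. Since $W\Lambda$ annihilates $V$, right division gives $W\Lambda=LW$. Comparing the two lowest coefficients we find
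\begin{equation}\label{utau}
L=T^2+uT+1,\qquad u=-\kappa\frac{w_0}{w_0^+}=-\kappa\frac{(\tau_{-1}^+)^2}{\tau_{-1}\tau_{-1}^{++}}.
\end{equation}
This operator annihilates $Wy=\tau_0/\tau_{-1}$, so it is the operator (\ref{L}) of the pair, and
\begin{equation}\label{bilinear}
\tau_0^+\tau_{-1}^-+\tau_0^-\tau_{-1}^+=\kappa\,\tau_0\tau_{-1}.
\end{equation}
Note that $\kappa\ne0$, since $\theta^{++}=-\theta$ is impossible in $\cK\setminus\{0\}$, as the top terms show.

\begin{thm}\label{class}
Let $\Gamma$ be torsion-free. Equation (\ref{dBCh}) has a solution in $\cK$ if and only if $(Q_{-1},Q_0)=(g\tau_{-1},g\tau_0)$ for a Casorati pair and some $g\in\cK$. In that case every solution has the form
\begin{equation}\label{cas}
Q_n=g\,\nu^zC(f_1,\dots,f_r,y_0,\dots,y_n),\qquad y_0=y,\quad\Lambda y_j=y_{j-1},
\end{equation}
and the data are admissible if and only if $g\in\cE$.

For admissible data with $Q_{-1}(0)Q_0(0)\ne0$ there is one finitely generated ring $\mathcal A\subset\C$ such that
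$$Q_n(m)\in\mathcal A[q_1^{\pm1},\dots,q_{n-2}^{\pm1},q_{n-1},q_n]\qquad\text{for all } m\in\Z,\ n\ge1.$$
\end{thm}

\begin{proof}
Suppose that there is a solution in $\cK$. By Theorem \ref{one} and Lemma \ref{bounded} there is $D$ such that all $D\,(T^hD)X_{0,h}$ have entries in $\cE[\lambda]$. We find an intertwining operator inside a finite-dimensional invariant space. This is the idea behind Berest's formula in the form used by Chalykh \cite{Ch}.

Write $(L-1)^j=(T^2+uT)^j=\sum_ha_{j,h}T^h$. Then $a_{j,h}$ is a sum over the tilings of $\{0,\dots,h-1\}$ by $j$ monomers and dimers, where a monomer at $m$ has weight $T^mu$ and a dimer has weight $1$. The same tilings describe the continuant
$$(X_{0,h})_{22}=(-1)^h\sum_ja_{j,h}(\lambda-1)^{h-j}.$$
Hence $D\,(T^hD)\,a_{j,h}\in\cE$. Let $k$ be an indeterminate and $L[k]=k^2T^2+kuT+1$. It follows that $L[k]^jD\in D^{-1}\cE[k]$ for all $j$.

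The degrees of a rational function in $z$, in $x_i$ and in $x_i^{-1}$ are invariant under $T$. By (\ref{L}) all these degrees of $u$ are non-positive, so $L[k]$ does not increase any of them. Therefore the elements $L[k]^jD$ span a finite-dimensional space $U$ over $\C(k)$.

Order the monomials $z^d\gamma^z$ first by $\omega(\gamma)$ and then by $d$. The leading term of $u$ is the constant $-\kappa$, where $\kappa=\mu+\mu^{-1}$ and $\mu$ is the base of the top term of $\theta$. Take a non-zero $\sigma\in U$ with the least possible leading monomial $z^d\gamma^z$. Then
$$L[k]\sigma=(k^2\gamma^2-\kappa k\gamma+1)\sigma,$$
because otherwise the difference would have a smaller leading monomial. Replacing $\sigma$ by $\gamma^{-z}\sigma$ and $k\gamma$ by $k$, we may assume that $\gamma=1$. After multiplication by an element of $\C(k)$ we have $\sigma=\sum_{i=0}^rw_ik^i$ with $w_i\in\cK$ and $w_0w_r\ne0$. Then $W=\sum w_iT^i$ satisfies $LW=W\Lambda$. In particular $w_r^{++}=w_r$, so $w_r$ is constant and we take $w_r=1$.

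The kernel $V$ of $W$ in $\cS$ has dimension $r$ and is $\Lambda$-invariant. Choose a basis $f_1,\dots,f_r$ and a germ $y$ with $Wy=\theta$. Then $\Lambda y\in V$. All these germs are annihilated by a non-zero polynomial in $\Lambda$, so they are exponential polynomials. We have
$$C(f_1,\dots,f_r)^+=(-1)^rw_0\,C(f_1,\dots,f_r),\qquad C(f_1,\dots,f_r,y)=\theta\,C(f_1,\dots,f_r).$$
By Lemma \ref{basic}(c) we obtain a Casorati pair with ratio $\theta$.

Conversely, start from a Casorati pair. Choose $\eta_0$ with $W\eta_0=\chi_0$. Then $\Lambda\eta_0\in V$, so $\eta_0$ is an exponential polynomial. Put $\xi_0=y$, and define $\xi_j,\eta_j$ for $j\ge1$ by $\Lambda\xi_j=\xi_{j-1}$, $\Lambda\eta_j=\eta_{j-1}$, with zero values at $z=0,1$. Let
$$y_j=\xi_j+\sum_{i=1}^jt_i\eta_{j-i},\qquad\tau_n=\nu^zC(f_1,\dots,f_r,y_0,\dots,y_n).$$
The series $\sum(Wy_j)\lambda^j$ is an eigenfunction of $L$. By (\ref{reduce}) and Lemma \ref{crum} the $\tau_n$ satisfy (\ref{dBCh}) and (\ref{slope}), so they give all solutions. By Lemma \ref{basic}(c) and induction, $\tau_n\in\cE[t_1,\dots,t_n]$. This proves (\ref{cas}), and admissibility for $g\in\cE$.

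If the data are admissible, then $g\tau_n\in\cE[t_1,\dots,t_n]$. To get $g\in\cE$ it suffices to show that for large $n$ the greatest common divisor $c_n\in\cE$ of the coefficients of $\tau_n$ is a unit. By (\ref{slope}), $c_n$ divides $c_{n-2}$. So up to units $c_n$ eventually alternates between two values $c$ and $c'$. By (\ref{dBCh}) and Gauss's lemma, $cc^+$ and $c'c'^+$ divide each other. Thus the finitely supported sequence $e_m=\ord_pT^m(c/c')$ satisfies $e_m+e_{m+1}=0$. It vanishes for every $p$, and we can take $c'=c$.

Now $\tau_{n-1},\tau_n$ is again a Casorati pair, so (\ref{bilinear}) shows that $c^+c^-$ divides $c^2$. The sequence $\ord_pT^mc$ is therefore concave and finitely supported, hence zero. So $c$ is a unit.

Finally, let $\mathcal A$ be a finitely generated ring containing $\kappa$, $\nu^{\pm1}$, $1/(Q_{-1}(0)Q_0(0))$ and the values of $g,f_i,\xi_0,\eta_0$ on $\Z$. The extreme coefficients of $\Lambda$ equal $1$, so all $\xi_j,\eta_j$ take values in $\mathcal A$. Hence $Q_n(m)\in\mathcal A[t_1,\dots,t_n]$, and the elimination of the $t_j$ in the proof of Theorem \ref{general} takes place over $\mathcal A$.
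\end{proof}

For coprime data the whole test reduces to one identity. For polynomials $\kappa=2$, and it is the constraint $\Phi_0=0$ which was used in \cite{VW} to compare (\ref{dBCh}) with the Dodgson equation.

\begin{corollary}\label{coprime}
Let $\Gamma$ be torsion-free. Coprime data $Q_{-1},Q_0\in\cE$ are admissible if and only if for some constant $\kappa$
$$Q_0(z+1)Q_{-1}(z-1)+Q_0(z-1)Q_{-1}(z+1)=\kappa\,Q_0(z)Q_{-1}(z).$$
\end{corollary}

\begin{proof}
For admissible coprime data $g$ is a unit $c\gamma^z$, and the identity follows from (\ref{bilinear}).

Conversely, assume the identity and write $A=Q_{-1}$, $B=Q_0$. In the variables $A\phi$ and $B(\phi^+-v\phi)$ the matrix $X$ becomes
$$Y=\begin{pmatrix}B^+/B&A^+/B\\ \lambda B^+/A&A^+/A\end{pmatrix}.$$
This change of variables does not affect confinement. The identity gives
$$A^-B^-\,YY^-=\begin{pmatrix}B^+A^-+\lambda A^+B^-&\kappa A^2\\ \lambda\kappa B^2&\lambda B^+A^-+A^+B^-\end{pmatrix}.$$
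Fix $p$, and call $m$ singular if $p$ divides $T^m(AB)$. If $m$ is singular and $m-1$ is not, the identity shows that $p$ divides both or neither of $T^{m+1}A$ and $T^{m+1}B$. By coprimality it divides neither. Hence the finitely many singular $m$ are isolated, and a long product $Y_{a,b}$ splits into integral factors $T^mY$ ($m$ non-singular) and $T^m(YY^-)$ ($m$ singular).

So the monodromy is trivial, and $(A,B)=(g\tau_{-1},g\tau_0)$ by Theorems \ref{general} and \ref{class}. Comparison with (\ref{bilinear}) shows that $g^+g^-/g^2$ is constant. Then $\ord_pT^mg$ is linear in $m$ and finitely supported for every $p$, so $g$ is a unit.
\end{proof}

\section{The vertical direction}

Read along the columns, (\ref{dKdV}) becomes the equation proposed at the end of \cite{VW}:
\begin{equation}\label{vert}
F_{m+1}(x+1)F_m(x-1)-F_{m+1}(x)F_m(x)-F_{m+1}(x-1)F_m(x+1)=0,
\end{equation}
with $F_0=1$. We prescribe $F_m(0)=a_m$ and $F_m(1)=b_m$, where $a_0=b_0=1$. For the functions $i^{-mx}F_m(x)$ this is precisely (\ref{bilinear}) with $\kappa=-i$, which tells us what to look for.

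Let $k,\bar k=(1\pm\sqrt{5+4\lambda})/2$, and let $\varphi,\bar\varphi=(1\pm\sqrt5)/2$ be their values at $\lambda=0$. We fix the branch $\bar\varphi^x=e^{i\pi x}\varphi^{-x}$. For positive $a_m,b_m$ define $s_m\in\C[[\lambda]]$ by
$$s_m=\rho_m+\frac{\lambda}{s_{m+1}+1/\rho_m},\qquad\rho_m=\frac{a_mb_{m+1}}{a_{m+1}b_m},$$
and put
$$\phi(x,\lambda)=\frac{(s_0-\bar k)k^x-(s_0-k)\bar k^x}{k-\bar k}=\sum_{j\ge0}\phi_j(x)\lambda^j,\qquad C_m=C(\phi_0,\dots,\phi_{m-1}).$$

\begin{thm}\label{vertical}
For all non-zero $a_m,b_m$ the Cauchy problem for (\ref{vert}) has an entire solution
\begin{equation}\label{form}
F_m(x)=\sum_{j=0}^mp_{m,j}(x)\,\varphi^{(m-j)x}\bar\varphi^{jx},\qquad\deg p_{m,j}\le j(m-j),
\end{equation}
where the coefficients of the polynomials $p_{m,j}$ are Laurent polynomials in the $a_l,b_l$. For positive data $F_m(x)=a_mC_m(x)/C_m(0)$. If in addition $b_1\ne\varphi a_1$, then $\deg p_{m,j}=j(m-j)$ for all $j$.
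\end{thm}

\begin{proof}
First let the data be positive. We have $(T^2-T-1)\phi=\lambda\phi$, $\phi(0,\lambda)=1$ and $\phi(1,\lambda)=s_0$. Starting from $\phi^{(0)}=\phi$, perform Darboux transformations over the field of meromorphic functions. With $\theta_m=\phi_0^{(m)}$ and $v_m=\theta_m^+/\theta_m$, the $m$-th operator is $(T+v_m^{-1})(T-v_m)$, and
$$\lambda\phi^{(m+1)}=(T-v_m)\phi^{(m)},\qquad(T+v_m^{-1})\phi^{(m+1)}=\phi^{(m)}.$$
Suppose that $\phi^{(m)}$ is finite at $x=0,1$, with $\theta_m(0)\ne0$ and $\phi^{(m)}(1)=s_m\phi^{(m)}(0)$. Then $v_m(0)=\rho_m$, and the two relations at $x=0$ give
$$\phi^{(m+1)}(0)=\frac{\phi^{(m)}(0)}{s_{m+1}+1/\rho_m},\qquad\phi^{(m+1)}(1)=s_{m+1}\phi^{(m+1)}(0).$$
So the supposition holds for all $m$. By (\ref{reduce}), $C_m=\theta_0\cdots\theta_{m-1}$. Hence $C_m(0)\ne0$ and $C_m(1)/C_m(0)=\rho_0\cdots\rho_{m-1}=b_m/a_m$.

The computation leading to (\ref{utau}), with $T^2-T-1$ in place of $\Lambda$, shows that $C_{m+1}/C_m$ is annihilated by $T^2-\frac{(C_m^+)^2}{C_mC_m^{++}}T-1$. This is (\ref{vert}). The equation allows us to scale each $F_m$ separately, so $a_mC_m(x)/C_m(0)$ solves the Cauchy problem.

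To find the degrees, write $\phi=\alpha(\lambda)k^x+\beta(\lambda)\bar k^x$. The function $C_m$ is the value at $\lambda_1=\dots=\lambda_m=0$ of
$$\frac{\det\big(\phi(x+i-1,\lambda_l)\big)}{\prod_{l<l'}(\lambda_{l'}-\lambda_l)}
=\sum_{S\subset\{1,\dots,m\}}\frac{\prod_{l\notin S}\alpha(\lambda_l)k_l^x\,\prod_{l\in S}\beta(\lambda_l)\bar k_l^x}{\prod_{l<l'}(\zeta_l+\zeta_{l'}-1)}.$$
Here $\zeta_l=\bar k_l$ for $l\in S$ and $\zeta_l=k_l$ otherwise. We have used the Vandermonde formula and $\lambda_{l'}-\lambda_l=(\zeta_{l'}-\zeta_l)(\zeta_l+\zeta_{l'}-1)$.

The part of the sum with $|S|=j$ is regular at the origin, because it comes from an antisymmetric part of the determinant. Put $\epsilon_l=k_l-\varphi$, so that $k_l^x=\varphi^x(1+\epsilon_l/\varphi)^x$ and $\bar k_l^x=\bar\varphi^x(1+\varphi\epsilon_l)^x$. The denominator contains $d=j(m-j)$ factors $\epsilon_l-\epsilon_{l'}$ with $l\notin S$, $l'\in S$. Its other factors equal $\pm\sqrt5$ at the origin. Taking the component of degree zero in $\epsilon$ we obtain (\ref{form}).

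Since $\varphi-\varphi^{-1}=1$, the coefficient of $x^d$ in $p_{m,j}$ is a non-zero multiple of
$$\alpha(0)^{m-j}\beta(0)^j\sum_{|S|=j}\frac{\big(\varphi^{-1}\sum_l\epsilon_l+\sum_{l\in S}\epsilon_l\big)^d}{\prod_{l\notin S,\,l'\in S}(\epsilon_l-\epsilon_{l'})}.$$
The sum is a constant, so we may assume $\sum_l\epsilon_l=0$. Then, up to sign, it is the localisation formula for the Pl\"ucker degree of the Grassmannian $Gr(j,m)$, and so it is non-zero. Also $\alpha(0)\beta(0)\ne0$ when $b_1/a_1\ne\varphi,\bar\varphi$.

By the Laurent property of (\ref{dKdV}), proved in \cite{FZ}, the values $F_m(x)$ at $x=0,1,2,\dots$ are Laurent polynomials in the $a_l,b_l$. The coefficients in (\ref{form}) are fixed linear combinations of finitely many of these values. With these coefficients, (\ref{vert}) and the initial conditions hold for all positive data, and hence for all non-zero data.
\end{proof}

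For $a_m=b_m=1$ we have $s_m=\sqrt{1+\lambda}$ and $\theta_m(0)=2^{-m}$. This gives

\begin{corollary}
The solution of (\ref{dKdV}) in the quadrant $m\ge0$, $n\ge-1$ with $Q_{m,-1}=Q_{m,0}=Q_{0,n}=1$ is
$$Q_{m,n}=2^{m(m-1)/2}\,C_m(n+1),\qquad s_0=\sqrt{1+\lambda}.$$
The minimal linear recurrence of its $m$-th column has characteristic polynomial
$$\prod_{j=0}^m\big(t-(-1)^j\varphi^{m-2j}\big)^{j(m-j)+1},$$
of degree $(m^3+5m+6)/6$.
\end{corollary}

For instance, $F_1$ gives the Fibonacci numbers $1,1,2,3,5,\dots$, and the next column $1,1,3,9,21,59,149,\dots$ is given at integers by
$$F_2(x)=\tfrac15\big(2F_1(2x+1)+(-1)^x(3-2x)\big).$$

\section{Concluding remarks}

Theorems \ref{integral} and \ref{general} hold for every $\Gamma$. The following examples show that Theorems \ref{one} and \ref{class} become false when torsion is allowed.

Let $\Gamma=\{\pm1\}$ and $B_n(z)=\prod_{j=1}^n(z+n+1-2j)$. Define $2^nn!\,\theta_n(z)$ to be $B_n(z)$ for $z\equiv n\pmod2$ and $B_{n+1}(z)$ otherwise. The identities
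$$B_{n+1}(z\pm1)=\big(z\pm(n+1)\big)B_n(z),\qquad B_{n+2}(z)=\big(z^2-(n+1)^2\big)B_n(z)$$
give (\ref{chain}). So $Q_n=\theta_0\cdots\theta_n$ is a solution in $\cE$. On the odd residue class, however, the long sums of shifts of $1/(\theta_0\theta_0^+)$ have the polar part $2/z$ at $z=0$. By Lemma \ref{eigen}(c) the monodromy is not trivial, and by Theorem \ref{general} this is the only solution in $\cK$.

Next let $Q_{-1}=1$, and let $Q_0(z)$ equal $2^z$ when $3$ divides $z$ and $1$ otherwise. Then $u\in\cE$, so the monodromy is trivial. But $\prod_{m<n}|u(m)|=2^{n^2/6+O(n)}$. A representation (\ref{utau}) would force $\tau_{-1}(n)$ to decay faster than any exponential, which is impossible for a non-zero exponential polynomial.

We have varied the Cauchy data and kept the equation. We do not treat the differential Burchnall-Chaundy equation with exponential polynomial data, or the higher reductions of the Hirota-Miwa equation. It would be interesting to know for which of them a single solution is still enough.

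\end{document}
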